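# A short proof of the Plan–Vershynin–Yudovina bound, with sharp geometric constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plan, Vershynin and Yudovina bounded the error of the projected linear estimator in the Gaussian single-index model by the local mean width of the constraint set. We prove their theorem, with the same hypotheses and constants, in two short steps and without auxiliary lemmas. The proof bounds the error by a single inner product and takes a supremum only at the end. Applied to a sample and its mirror image, the same argument replaces the term $t$ in their bound by $t/8$. We show that this constant and the factor $2$ in front of the width are optimal.

## 1. The theorem and what is new

Write $|\cdot|$ for the Euclidean norm. Fix $x\in\mathbb R^n\setminus\{0\}$ and put $\bar x=x/|x|$. Let $(a_i,y_i)$, $1\le i\le m$, be independent, identically distributed pairs with $a_i\sim N(0,I_n)$ and $y_i\in\mathbb R$. The *single-index assumption* is that $y_i$ and $a_i$ are conditionally independent given $\langle a_i,x\rangle$. The parameters
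$$
\mu=\mathbb E\,y_1\langle a_1,\bar x\rangle,\qquad
\sigma^2=\operatorname{Var}\big(y_1\langle a_1,\bar x\rangle\big),\qquad
\eta^2=\mathbb E\,y_1^2
$$
are assumed finite.

Let $K\subset\mathbb R^n$ be closed and star-shaped, meaning that $\lambda K\subset K$ for $0\le\lambda\le1$. Its local mean width is
$$
w_t(K)=\mathbb E\sup\{\langle g,u\rangle:\ u\in K-K,\ |u|\le t\},\qquad g\sim N(0,I_n).
$$
The estimator $\hat x$ is a point of $K$ nearest to
$$
\hat x_{\rm lin}=\frac1m\sum_{i=1}^m y_ia_i ,
$$
with ties broken by any measurable rule.

**Theorem 1** (Plan, Vershynin and Yudovina [1, Theorem 1.3]). *If $\mu\bar x\in K$, then for every $t>0$,*
$$
\mathbb E|\hat x-\mu\bar x|\le t+\frac2{\sqrt m}\Big(\sigma+\eta\,\frac{w_t(K)}t\Big).
$$

**Previous work.** The simplest proof of Theorem 1 that I know is the original one [1, Section 8]. It is elementary, and runs through two lemmas, a corollary and two further claims. Vershynin's survey [2, Theorem 13.1] states the case of cones and refers to [1] for the proof. Plan and Vershynin [3, Lemma 4.3] adapt the same probabilistic steps to the generalized Lasso. Goldstein, Minsker and Wei [4] and Goldstein and Wei [5] treat non-Gaussian measurements by generic chaining. Their bounds have unspecified constants and need stronger moment assumptions, so they do not contain Theorem 1.

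**What is new.** The main contribution is the simpler proof of Theorem 1 in Section 2. It uses no dual norm, no monotonicity in the scale, no case distinction and no Gaussian comparison lemma. Section 3 compares it with the original. In Section 4 the same method gives the following refinement, which to my knowledge is also new.

**Theorem 2.** *Let $\alpha,\beta\ge0$. The inequality*
$$
\mathbb E|\hat x-\mu\bar x|\le \alpha t+\frac1{\sqrt m}\Big(2\sigma+\beta\eta\,\frac{w_t(K)}t\Big)\tag{1}
$$
*holds in every instance of the hypotheses of Theorem 1 if and only if $\beta\ge2$ and $\alpha\beta\ge1/4$. In particular, it holds for $\alpha=1/8$ and $\beta=2$.*

## 2. Proof of Theorem 1

Choose orthonormal coordinates in which $\bar x=(1,0,\dots,0)$, and put
$$
z=\mu\bar x,\qquad e=\hat x_{\rm lin}-z,\qquad h=\hat x-z,\qquad
T=\{u:\ |u|\le1,\ tu\in K-K\}.
$$
By definition, $\mathbb E\sup_{u\in T}\langle g,u\rangle=w_t(K)/t$.

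**Step 1: one test vector.** Let $v=h/(t+|h|)$. Then $v\in T$, because $|v|\le 1$ and $tv=\lambda\hat x-\lambda z$ with $\lambda=t/(t+|h|)\in(0,1]$.

Since $\hat x$ is a nearest point and $z\in K$, we have $|h-e|\le|e|$, that is, $|h|^2\le2\langle e,h\rangle$. Subtract $t^2$ from the left side and divide by $t+|h|$:
$$
|h|-t\le2\langle e,v\rangle=2e_1v_1+2\sum_{j\ge2}e_jv_j.\tag{2}
$$

**Step 2: take expectations.** The coordinate $e_1=\frac1m\sum_i y_i\langle a_i,\bar x\rangle-\mu$ has mean $0$ and variance $\sigma^2/m$. Hence
$$
\mathbb E\,e_1v_1\le\mathbb E|e_1|\le\frac{\sigma}{\sqrt m}.\tag{3}
$$

The last $n-1$ coordinates of $a_i$ are independent standard normals given the first. By the single-index assumption, they remain so when $y_i$ is given as well. So, given $y=(y_1,\dots,y_m)$, the coordinates $e_2,\dots,e_n$ are independent $N(0,s^2)$ variables, where $s=|y|/m$. Note that $\mathbb Es\le(\mathbb Es^2)^{1/2}=\eta/\sqrt m$.

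Take $\gamma\sim N(0,1)$ independent of the data, and put $G=(s\gamma,e_2,\dots,e_n)$. Given $y$, this vector is $N(0,s^2I_n)$. Also $\mathbb E\,s\gamma v_1=0$, since $s$ and $v$ are functions of the data. Therefore
$$
\mathbb E\sum_{j\ge2}e_jv_j=\mathbb E\langle G,v\rangle
\le\mathbb E\sup_{u\in T}\langle G,u\rangle
=\mathbb Es\cdot\frac{w_t(K)}t
\le\frac{\eta}{\sqrt m}\,\frac{w_t(K)}t.\tag{4}
$$

Take expectations in (2) and insert (3) and (4). ∎

## 3. Comparison with the original proof

The inequality $|h|^2\le2\langle e,h\rangle$, the splitting along $\bar x$ and the conditioning on $y$ all come from [1]. The weight $t/(t+|h|)$ is borrowed from van de Geer's localization argument for convex losses; see [6, Chapter 6]. Here it is used without convexity, to factor a difference of squares.

The simplification comes from when the supremum is taken. The proof in [1] begins by replacing $\langle e,h\rangle$ with its supremum over the vectors of $K-K$ of length at most $|h|$. This creates two further tasks.

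1. **The radius $|h|$ is random.** To pass to a fixed radius, [1] proves that the supremum divided by the radius is monotone, and then separates the cases $|h|\le t$ and $|h|>t$. This occupies Lemma 8.2, Corollary 8.3 and the claim in its proof. Above, the one division in (2) replaces all three.

2. **The supremum is nonlinear in $e$.** The proof in [1] treats it as a seminorm and splits it by the triangle inequality. It then proves a comparison lemma for convex functions of Gaussian vectors on nested subspaces, in order to pass from $\bar x^\perp$ to $\mathbb R^n$ (the claim in Section 8.4.3). That lemma also adds an independent Gaussian, but inside a convex function, by Jensen's inequality. Above, the expression is still linear when $\gamma$ is added, so the step reduces to $\mathbb E\gamma=0$.

What remains uses only two second moments and the fact that linear combinations of independent Gaussian variables are Gaussian.

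## 4. Proof of Theorem 2

This section is not needed for Theorem 1. Keep the notation of Section 2 and write $u_\perp=(0,u_2,\dots,u_n)$. The proof of (4) applies to *every* $T$-valued measurable function $v$ of the data, and its left side is $\mathbb E\langle e_\perp,v\rangle$.

### Sufficiency

The width allows differences of two arbitrary points of $K$, whereas Step 1 fixed one of them at $z$. We recover this loss with an antithetic sample, a device from Monte Carlo integration [7].

Let $R=\operatorname{diag}(1,-1,\dots,-1)$. By the conditional law described in Step 2, the reflected data $(Ra_i,y_i)_{i\le m}$ have the same law as the original data. Their linear estimator is $z+Re$. Let $\hat x'$ be their projected estimator, and put
$$
h'=\hat x'-z,\qquad D=|h|+|h'|.
$$
Then $\mathbb ED=2\,\mathbb E|h|$. The inequalities $|h|^2\le2\langle e,h\rangle$ and $|h'|^2\le2\langle Re,h'\rangle$ give
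$$
\begin{aligned}
D^2\le2|h|^2+2|h'|^2
&\le4e_1(h_1+h_1')+4\langle e_\perp,h-h'\rangle\\
&\le4|e_1|D+4\langle e_\perp,\hat x-\hat x'\rangle .
\end{aligned}
$$

Now take $v=(\hat x-\hat x')/\max(t,D)$. It lies in $T$, because $|\hat x-\hat x'|\le D$ and $K$ is star-shaped. Since $(D-t/2)^2\ge0$,
$$
D-\frac t4\le\min\Big(D,\frac{D^2}t\Big)=\frac{D^2}{\max(t,D)}\le4|e_1|+4\langle e_\perp,v\rangle .
$$
Take expectations, apply (3) and (4), and divide by $2$:
$$
\mathbb E|\hat x-\mu\bar x|\le\frac t8+\frac2{\sqrt m}\Big(\sigma+\eta\,\frac{w_t(K)}t\Big).\tag{5}
$$

If $\beta\ge2$ and $\alpha\beta\ge1/4$, apply (5) at the scale $t'=2t/\beta\le t$. Since $t'/8\le\alpha t$ and $w_{t'}(K)\le w_t(K)$, this gives (1).

### Necessity

Let $n\to\infty$ with $m=n^2$, and put $\varepsilon=n^{-1/2}$, so that $1/\sqrt m=\varepsilon^2$. Take $y_i=\operatorname{sign}\langle a_i,\bar x\rangle$. Then $\mu=\sqrt{2/\pi}$, $\sigma\le1$, $\eta=1$ and $s=\varepsilon^2$. By Step 2, $\mathbb E|e_1|\le\varepsilon^2$, and $|e_\perp|^2/\varepsilon^2$ has the law of $\chi^2_{n-1}/n$. Hence
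$$
e_1/\varepsilon\to0,\qquad|e_\perp|/\varepsilon\to1\qquad\text{in probability.}\tag{6}
$$

Fix $0<\rho<2$, put $r=\rho\varepsilon$, and let
$$
K=\big\{\lambda(z+q):\ 0\le\lambda\le1,\ \ q_1=0,\ \ |q|\in\{0,r\}\big\}.
$$
This is the lateral surface of a finite circular cone together with its axis $[0,z]$. It is compact and star-shaped, and it contains $z$.

*The error.* The distance from $\hat x_{\rm lin}=z+e$ to the axis is at least $|e_\perp|$. Its distance to the point $z+re_\perp/|e_\perp|$ of $K$ is at most $|e_1|+\big||e_\perp|-r\big|$. By (6), these two bounds divided by $\varepsilon$ converge in probability to $1$ and to $|1-\rho|<1$, respectively.

So, with probability tending to $1$, the point $\hat x$ lies on a line through $0$ and some $z+q$ with $q_1=0$ and $|q|=r$. Every such line is at distance $\mu r/\sqrt{\mu^2+r^2}=(1-o(1))r$ from $z$. Thus
$$
\liminf_{n\to\infty}\ \varepsilon^{-1}\,\mathbb E|\hat x-z|\ge\rho.\tag{7}
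$$

*The width.* If $u\in K-K$ and $|u|\le t$, then $|u_1|\le t$ and $|u_\perp|\le\min(t,2r)$. Hence
$$
w_t(K)\le t+\sqrt n\,\min(t,2r).
$$
For $t=\tau\varepsilon$ with $\tau>0$ fixed, the right side of (1) divided by $\varepsilon$ is therefore at most
$$
\alpha\tau+\beta\min(1,2\rho/\tau)+(2+\beta)\varepsilon .
$$

Suppose that (1) always holds. Compare this bound with (7), let $n\to\infty$, and then let $\rho\uparrow2$. We obtain
$$
2\le\alpha\tau+\beta\min(1,4/\tau)\qquad\text{for all }\tau>0.
$$
Letting $\tau\to0$ gives $\beta\ge2$. Moreover,
$$
2\le\inf_{\tau>0}\,(\alpha\tau+4\beta/\tau)=4\sqrt{\alpha\beta},
$$
so $\alpha\beta\ge1/4$. ∎

**Remark.** For bounded $K$, let $w(K)=\mathbb E\sup_{u\in K-K}\langle g,u\rangle$. Using $w_t(K)\le w(K)$ in (5) and optimizing in $t$ gives
$$
\mathbb E|\hat x-\mu\bar x|\le\frac{2\sigma}{\sqrt m}+\Big(\frac{\eta\,w(K)}{\sqrt m}\Big)^{1/2}.
$$
The corresponding bound [1, (2.1)] has a factor $2\sqrt2$ in front of the last term. I make no claim that the coefficient of $\sigma$ is optimal.
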